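\documentclass[a4paper]{amsart}
\usepackage[hmargin=3cm,vmargin=3.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Mod}{\mathrm{Mod}}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\begin{document}
\title[Jones representations and the Nielsen--Thurston classification]{The eigenvalues of the Jones representations determine\\ neither the Nielsen--Thurston type nor the stretch factor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We exhibit a pseudo-Anosov braid and a reducible braid which are conjugate in the Hecke algebra, and therefore in all Jones representations at once.

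As an application, we consider any surface with at least four marked points carrying the fundamental label, other than the sphere with exactly four marked points. We show that the conjugacy classes of the images of a mapping class in the quantum $\SU(N)$-representations, for all $N$ and all levels together, determine neither whether it is pseudo-Anosov nor, if it is, its stretch factor. On the excluded sphere they determine both, by a theorem of Andersen, Masbaum, and Ueno.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

This paper is about how much of the dynamics of a mapping class can be read off from its eigenvalues in the Jones representations \cite{Jon87}, and in the quantum representations which extend these to surfaces of any genus.

Andersen, Masbaum, and Ueno \cite[Question~1.1]{AMU} asked whether quantum representations determine the Nielsen--Thurston classification and the stretch factors of pseudo-Anosovs. For the sphere with four marked points, each labelled by the one-box Young diagram $\square$, they showed that the eigenvalues suffice both to recognize a pseudo-Anosov and to compute its stretch factor. Egsgaard and J{\o}rgensen \cite[Sect.~4.1]{EJ} recovered the stretch factor from the eigenvalues for any number of marked points, provided that the invariant foliations become orientable in the branched double cover. They asked what remains true for the other pseudo-Anosovs \cite[App.~A.1]{EJ}. We show that both conclusions fail as soon as the four-marked sphere is enlarged in any way.

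\subsection{The Jones representations and dynamics}
Let $B_n$ be the braid group with standard generators $\sigma_1,\dots,\sigma_{n-1}$. The Hecke algebra $H_n(q)$ is the quotient of its group algebra by the relations
\begin{equation}\label{hecke}
 (\sigma_i-1)(\sigma_i+q)=0 .
\end{equation}
Throughout, $q$ is either an indeterminate, with ground field $\bbC(q)$, or a complex number of modulus one. Up to normalization, the Jones representation attached to any Young diagram with $n$ boxes factors through $H_n(q)$.

A braid is called pseudo-Anosov or reducible according to the mapping class it induces on the sphere with marked points $1,\dots,n,\infty$. We write $\lambda(\phi)$ for the stretch factor of a pseudo-Anosov $\phi$. Our basic example is the following.

\begin{thm}\label{example}
In $B_4$, put $a=\sigma_1\sigma_3^{-1}$, $X=\sigma_2^2\sigma_1^{-1}\sigma_2$, $Y=\sigma_2\sigma_1^{-1}\sigma_2^2$, and
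\[
 \phi_0=XaX^{-1}a^{-2},\qquad \psi_0=YaY^{-1}a^{-2}.
\]
Then $\phi_0$ is reducible and $\psi_0$ is pseudo-Anosov. The element $R=q\sigma_1+1-2q+2q^2-q^3$ is a unit of $H_4(q)$, and $R\phi_0R^{-1}=\psi_0$ in $H_4(q)$.
\end{thm}

\begin{thm}\label{braids}
Let $n\geq4$ and $0<\epsilon<1$. For each of the following two conditions, there are braids $\phi,\psi\in B_n$ which satisfy it and are conjugate in $H_n(q)$ for every $q$ as above:
\begin{enumerate}
\item $\phi$ is reducible and $\psi$ is pseudo-Anosov;
\item $\phi$ and $\psi$ are pseudo-Anosov, and $\lambda(\psi)>\lambda(\phi)^{2-\epsilon}$.
\end{enumerate}
\end{thm}

A single Jones representation can lose dynamical information simply by having a kernel, as the Burau representation does for $n\geq5$ \cite{Big}. Theorems~\ref{example} and~\ref{braids} concern all Young diagrams simultaneously, and they do not come from a kernel. Indeed, by the recent theorem of Bharathram, Birman, and Brendle \cite{BBB}, the group $B_4$ embeds in $H_4(q)$ for indeterminate $q$.

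\subsection{Quantum representations}\label{qreps}
Let $\Sigma$ be a closed connected oriented surface with finitely many marked points, four of which are singled out and numbered $1,\dots,4$. We assume throughout that \emph{$\Sigma$ is not the sphere with exactly four marked points}. Let $\Mod(\Sigma)$ be the group of mapping classes which permute these four points and fix the others.

For $N\geq2$ and a level $k\geq1$, label the four points by $\square$ and the others by any labels of the level $k$ $\SU(N)$-theory. The Witten--Reshetikhin--Turaev theory \cite{Tur}, \cite{Bla} then gives a projective representation $\rho_{N,k}$ of $\Mod(\Sigma)$. We suppress framings at the marked points, since twisting a framing acts by a scalar.

\begin{thm}\label{surfaces}
Let $0<\epsilon<1$. For each of the conditions \textup{(1)} and \textup{(2)} of Theorem~\ref{braids}, there are $\phi,\psi\in\Mod(\Sigma)$ which satisfy it and are such that $\rho_{N,k}(\phi)$ and $\rho_{N,k}(\psi)$ are conjugate projective transformations for every $N$, every $k$, and every labelling of the remaining marked points.
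\end{thm}

\subsection{The AMU question and conjecture}
Theorem~\ref{surfaces} answers both parts of \cite[Question~1.1]{AMU} negatively for these labelled surfaces, when the question is read as one about eigenvalues, traces, or any other conjugacy invariants. This is the sense in which positive answers were obtained in \cite{AMU}, in \cite{EJ}, and for the one-holed torus in \cite{San}. Andersen's determination of the Nielsen--Thurston type on closed surfaces \cite{And} is of another kind, since it compares $\rho_{N,k}(\phi)$ with further operators on the same space.

We do not settle the conjecture of \cite{AMU} that pseudo-Anosovs have infinite order at all large levels; see \cite{Det} for recent progress. The braid $\phi_0$ has a pseudo-Anosov piece (Appendix~\ref{app}), so Theorem~\ref{example} is consistent with that conjecture. Our results also say nothing about surfaces without marked points, or about what can be learnt by varying the labels of the four chosen points.

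The proofs go as follows. For $X_l=\sigma_2^l\sigma_1^{-1}\sigma_2$ there is a linear combination of $1$ and $\sigma_1$ which conjugates $X_l$ to the reversed word $Y_l$. It commutes with everything that commutes with $\sigma_1$. So in any word in $X_l$ and such elements, we may replace every $X_l$ by $Y_l$ without changing the conjugacy class in any of our representations. This algebraic device is not ours. It is an instance of the spectral parameter trick, which Jones \cite{Jon92} took from Baxter's theory of commuting transfer matrices in order to construct links with equal polynomials, and which was developed by Hoste and Przytycki \cite{HP}. Our contribution is to show that the replacement can destroy an invariant curve, and that it can turn two long twists about disjoint curves into two long twists about intersecting ones.

\section{Jones representations}

\subsection{The conjugating element}
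Put $u=-q$ and $[l]=1+u+\dots+u^{l-1}$. For $l\geq2$, let
\[
 X_l=\sigma_2^l\sigma_1^{-1}\sigma_2,\qquad Y_l=\sigma_2\sigma_1^{-1}\sigma_2^l,
\]
and define
\[
 P_l(u)=1+u+2(u^2+\dots+u^l)+u^{l+1},\qquad R_l=P_l(u)-([l]-1)(\sigma_1-1).
\]
For $l=2$ these are the elements $X$, $Y$, and $R$ of Theorem~\ref{example}.

\begin{lem}\label{intertwine}
In $H_3(q)$ we have $R_lX_l=Y_lR_l$.
\end{lem}
\begin{proof}
Let $E_i=\sigma_i-1$. By \eqref{hecke} we have $E_i^2=(u-1)E_i$, so that $\sigma_i^l=1+[l]E_i$ and $\sigma_i^{-1}=1-u^{-1}E_i$. The braid relation reads
\[
 E_2E_1E_2=E_1E_2E_1+uE_1-uE_2 .
\]
Expanding $X_l$ and $Y_l$ and eliminating $E_2E_1E_2$, we find
\begin{align*}
 uX_l&=Z+sE_2-[l]E_2E_1-E_1E_2,\\
 uY_l&=Z+sE_2-E_2E_1-[l]E_1E_2,
\end{align*}
where $s=u([l+1]+[l])$, and where $Z=u-(1+u[l])E_1-[l]E_1E_2E_1$ commutes with $E_1$. With $K=E_1E_2-E_2E_1$, it follows that
\[
 u(X_l-Y_l)=([l]-1)K,\qquad u(E_1X_l-Y_lE_1)=(s-u+1)K=P_l(u)K .
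\]
Hence $u(R_lX_l-Y_lR_l)=P_l(u)([l]-1)K-([l]-1)P_l(u)K=0$.
\end{proof}

\begin{lem}\label{unit}
If $l\not\equiv1 \pmod 3$, then $R_l$ is a unit.
\end{lem}
\begin{proof}
The element $R_l$ is a polynomial in $\sigma_1$, so it suffices that this polynomial be non-zero at the roots $1$ and $u$ of \eqref{hecke}. Its values there are
\[
 P_l(u)\qquad\text{and}\qquad P_l(u)+u-u^l=u^{l+1}P_l(u^{-1}).
\]
They are non-zero for indeterminate $u$. If $|u|=1$, they have the same modulus, so if one vanishes then both do, and $u^{l-1}=1$. Here $u\neq1$, because $P_l(1)=2l+1$. Thus $u^2+\dots+u^l=0$, and $0=P_l(u)=1+u+u^2$. So $u$ has order $3$, and $3$ divides $l-1$.
\end{proof}

\subsection{Twins}
We prove Theorems~\ref{braids} and~\ref{surfaces} together. Let $\Gamma$ be either $\Mod(\Sigma)$ or $B_n$, $n\geq4$; in the second case, $\Sigma$ is the sphere with marked points $1,\dots,n,\infty$. A \emph{curve} is an isotopy class of essential simple closed curves in the complement of the marked points. We write $t_c\in\Gamma$ for the Dehn twist about a curve $c$, and $i(\cdot,\cdot)$ for the geometric intersection number.

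Choose a disk $D\subset\Sigma$ whose marked points are $1,\dots,4$, and a chain of arcs $\gamma_1,\gamma_2,\gamma_3$ in $D$, where $\gamma_j$ joins $j$ to $j+1$. For $\Gamma=B_n$ we make the standard choice. The half twists about these arcs define a homomorphism $B_4\to\Gamma$, which we omit from the notation. Let $c_j$ be the boundary of a regular neighbourhood of $\gamma_j$, so that $t_{c_j}=\sigma_j^2$. By our assumption on $\Sigma$, the complement of $D$ is not an unmarked disk. Isotopy and intersection numbers of curves lying in $D$ may therefore be computed in $D$.

\begin{definition}
Let $\mathcal T_l\subset\Gamma\times\Gamma$ be the subgroup generated by $(X_l,Y_l)$, $(\sigma_1,\sigma_1)$, $(\sigma_3,\sigma_3)$, and the pairs $(t_c,t_c)$ for all curves $c$ disjoint from $\gamma_1$. We call $\phi$ and $\psi$ \emph{$l$-twins} if $(\phi,\psi)\in\mathcal T_l$.
\end{definition}

\begin{prop}\label{twins}
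Let $l\not\equiv1\pmod3$ and $(\phi,\psi)\in\mathcal T_l$. If $\Gamma=B_n$, then $R_l\phi R_l^{-1}=\psi$ in $H_n(q)$. If $\Gamma=\Mod(\Sigma)$, then $\rho_{N,k}(\phi)$ and $\rho_{N,k}(\psi)$ are conjugate for all $N$, $k$, and labellings as in Section~\ref{qreps}.
\end{prop}
\begin{proof}
The pairs with $R_l\phi R_l^{-1}=\psi$ form a subgroup. It contains $(X_l,Y_l)$ by Lemmas~\ref{intertwine} and~\ref{unit}, and it contains the other generators of $\mathcal T_l$ because their entries commute with $\sigma_1$.

For the quantum representations we need two standard properties; see \cite{Bla} and \cite[Ch.~IV--V]{Tur}. First, braiding the four points labelled by $\square$ inside $D$ gives a linear action of $B_4$ lifting $\rho_{N,k}$. After the generators are rescaled, it satisfies \eqref{hecke} with $q$ a root of unity of order $k+N$. Secondly, a Dehn twist about a curve disjoint from $\gamma_1$ acts by an operator which commutes with that of $\sigma_1$. Thus $R_l$ acts by an invertible operator, and the same argument applies.
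\end{proof}

It remains to find twins satisfying conditions (1) and (2) of Theorem~\ref{braids}.

\section{The Nielsen--Thurston type}

\subsection{A free subgroup of the braid group}
Let $a=\sigma_1\sigma_3^{-1}$ and
\[
 \tau=a\sigma_2a^{-1}=\sigma_1\sigma_2\sigma_3\sigma_2^{-1}\sigma_1^{-1},\qquad b=\sigma_2\tau^{-1}.
\]
Conjugation by $\sigma_1\sigma_2$ takes $\sigma_1$ to $\sigma_2$ and $\sigma_3$ to $\tau$. So $\sigma_2$ commutes with $\tau$, and the same conjugation takes $a$ to $b$. Also $\sigma_2a\sigma_2^{-1}=ba$, by the definition of $b$. Conjugation $w\mapsto\sigma_jw\sigma_j^{-1}$ is therefore given by
\begin{equation}\label{action}
 \sigma_1\colon (a,b)\mapsto(a,\,ba^{-1}),\qquad \sigma_2\colon(a,b)\mapsto(ba,\,b).
\end{equation}
The subgroup $F=\langle a,b\rangle$ is normal in $B_4$, and it is a classical fact that it is free of rank two; see \cite{DFG}. From \eqref{action} we obtain
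\begin{equation}\label{words}
 X_laX_l^{-1}=b^{l+1}ab^la,\qquad Y_laY_l^{-1}=(b^2a)^lba .
\end{equation}
We write $\bar w$ for the image of $w\in F$ in the abelianization $\bbZ^2$.

\begin{lem}\label{criterion}
Suppose that $w\in F$ is not a pseudo-Anosov braid and that $\bar w\neq0$. Then $F$ has a basis $(x,y)$ such that a positive power of $w$ lies in $\langle x,yxy^{-1}\rangle$.
\end{lem}
\begin{proof}
By the Nielsen--Thurston classification, a positive power $w^m$ fixes a curve in the four-marked disk, and so commutes with the Dehn twist about it. The curve surrounds two or three marked points. We may conjugate by a braid, since this acts on $F$ by an automorphism, and thus assume that the twist is $\sigma_1^2$ or $(\sigma_1\sigma_2)^3$. By \eqref{action}, the latter acts on $\bbZ^2$ by $-1$, so it cannot commute with $w^m$.

Hence $w^m$ is fixed by the automorphism $a\mapsto a$, $b\mapsto ba^{-2}$. Write it as a reduced word
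\[
 a^{n_0}b^{e_1}a^{n_1}\cdots b^{e_r}a^{n_r},\qquad e_j=\pm1 .
\]
The automorphism subtracts $2$ from $n_j$ if $e_j=1$, and adds $2$ to $n_j$ if $e_{j+1}=-1$. In particular it leaves $n_j$ unchanged when $e_j=-e_{j+1}$, so no letters $b^{\pm1}$ cancel. If $r>0$, the word is therefore fixed only when the signs alternate, with $e_1=1$ and $e_r=-1$. So $w^m\in\langle a,bab^{-1}\rangle$.
\end{proof}

\subsection{Four strands}
\begin{proof}[Proof of Theorem~\ref{example}]
The braids $\phi_0$ and $\psi_0$ are $2$-twins, so the claims about $R$ follow from Lemma~\ref{unit} and Proposition~\ref{twins}. By \eqref{words},
\[
 \phi_0=b^3\cdot ab^2a^{-1},\qquad \psi_0=b^2ab^2aba^{-1}.
\]
The element $b$ commutes with $\tau$ and with $\sigma_2$, so $aba^{-1}$ commutes with $a\sigma_2a^{-1}=\tau$. Thus $\phi_0$ commutes with $\tau$. It fixes the curve $ac_2$ and is reducible.

Suppose that $\psi_0$ is not pseudo-Anosov, and take $(x,y)$ as in Lemma~\ref{criterion}. Let $z=b^5a$. Then $(z,b)$ is a basis of $F$, and $\bar\psi_0=\bar z$. A non-zero multiple of $\bar z$ lies in $\bbZ\bar x$, so $\bar x=\pm\bar z$ and $\bar y=\pm\bar b+j\bar z$ for some $j$. By Nielsen's theorem \cite[Prop.~I.4.5]{LS}, an automorphism of $F$ acting trivially on $\bbZ^2$ is inner. So $(x,y)$ is conjugate to the basis $(z^{\pm1},b^{\pm1}z^j)$, and a positive power of $\psi_0$ is conjugate into $\langle z,bzb^{-1}\rangle$.

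No cyclically reduced conjugate of an element of this subgroup contains $b^{\pm2}$ as a subword. But substituting $a=b^{-5}z$ shows that $\psi_0$ is conjugate to
\[
 b^2zb^{-3}zbz^{-1},
\]
and every positive power of this word is cyclically reduced and contains $b^2$. This is a contradiction.
\end{proof}

\subsection{General surfaces}
We use the following theorem of Ivanov \cite{Iva}.

\begin{thm}[Ivanov]\label{ivanov}
An infinite subgroup of the mapping class group of $\Sigma$ which has no finite orbit on the set of curves contains a pseudo-Anosov.
\end{thm}

\begin{proof}[Proof of part \textup{(1)} of Theorems~\ref{braids} and~\ref{surfaces}]
If $\Sigma$ is the sphere with five marked points, we take the $2$-twins $\phi_0$ and $\psi_0$. Assume that it is not.

Let $D'\subset D$ be the image under $a$ of a regular neighbourhood of $\gamma_1\cup\gamma_2$. This disk has three marked points and contains both $\gamma_1=a\gamma_1$ and the curve $ac_2$. Its complement has positive genus or at least three marked points. It therefore supports a pseudo-Anosov $f$ which is a product of Dehn twists \cite[Thm.~14.1]{FM}. These twists are about curves disjoint from $\gamma_1$, so $(f,f)\in\mathcal T_2$.

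Since $\psi_0$ is pseudo-Anosov on $D$, a curve with finite orbit under $\psi_0$ can be isotoped off $D$. Such a curve lies in $\Sigma\setminus D'$ and differs from $\partial D'$, so it has infinite orbit under $f$. By Theorem~\ref{ivanov}, some word $\psi=W(\psi_0,f)$ is pseudo-Anosov. Its $2$-twin $\phi=W(\phi_0,f)$ fixes $ac_2$, because $\phi_0$ and $f$ both do. Now apply Proposition~\ref{twins}.
\end{proof}

\section{Stretch factors}

We recall three standard facts. For curves $c,x,y$ and $j\in\bbZ$, we have \cite[Prop.~3.4]{FM}
\begin{equation}\label{twist}
 \bigl|\,i(t_c^jx,y)-|j|\,i(c,x)\,i(c,y)\,\bigr|\leq i(x,y).
\end{equation}
If two curves $\mu$ and $\nu$ fill $\Sigma$, then by Thurston's construction \cite[Thm.~14.1]{FM}, the class $t_\mu t_\nu^{-1}$ is pseudo-Anosov, and its stretch factor satisfies
\begin{equation}\label{thurston}
 \lambda+\lambda^{-1}=2+i(\mu,\nu)^2 .
\end{equation}
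Finally, let $d$ be the distance in the curve graph of $\Sigma$, so that curves at distance at least $3$ fill. If $f$ is pseudo-Anosov, then $d(c,f^mc)\to\infty$ as $m\to\infty$ for every curve $c$ \cite[Prop.~4.6]{MM}. Otherwise a power of $f$ fixes a curve, and $d(c,f^mc)$ is bounded.

\subsection{Twin curves}
We call $(x,x')$ a pair of \emph{$l$-twin curves} if $(t_x,t_{x'})\in\mathcal T_l$. The pair $(c_1,c_1)$ is one, and $\mathcal T_l$ acts on the set of all such pairs. In particular,
\[
 (\alpha_l,\alpha_l')=(X_lc_1,Y_lc_1)\qquad\text{and}\qquad(\beta_l,\beta_l')=(a\alpha_l,a\alpha_l')
\]
are pairs of $l$-twin curves. Put $I_l=i(\alpha_l,\beta_l)$ and $I_l'=i(\alpha_l',\beta_l')$.

\begin{lem}\label{growth}
As $l\to\infty$ through even integers, $I_l=O(l)$ and $I_l'\geq l^2-O(l)$.
\end{lem}
\begin{proof}
Write $l=2j$. With $x=\sigma_1^{-1}\sigma_2c_1$, we have $\alpha_l=t_{c_2}^jx$ and $\beta_l=t_{ac_2}^j(ax)$. The curves $c_2$ and $ac_2$ are disjoint, since $\sigma_2$ commutes with $\tau$. So $i(ac_2,\alpha_l)=i(ac_2,x)$, and two applications of \eqref{twist} give
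\[
 I_l\leq j\,i(ac_2,ax)\,i(ac_2,x)+i(ax,t_{c_2}^jx)=O(j).
\]

Next let $V=\sigma_2\sigma_1^{-1}$, $e=Vc_2$, and $y=Vc_1$. Then $\alpha_l'=t_e^jy$ and $\beta_l'=t_{ae}^j(ay)$, and $i(e,y)=i(ae,ay)=2$. By \eqref{twist},
\[
 I_l'\geq2j\,i(e,\beta_l')-i(y,\beta_l')\geq4j^2\,i(e,ae)-O(j).
\]
It remains to see that $i(e,ae)\neq0$. By \eqref{action} we have $V^{-1}aV=ab^{-1}a$. Since $b$ fixes $ac_2$, it follows that $i(e,ae)=i(c_2,a^2c_2)$. The curves $c_2$ and $a^2c_2=t_{c_3}^{-1}t_{c_1}c_2$ surround the same two marked points of $D$. If they were disjoint they would be equal, and then $t_{c_1}c_2=t_{c_3}c_2$. But the boundary of a neighbourhood of $\gamma_1\cup\gamma_2$ is disjoint from $t_{c_1}c_2$, while by \eqref{twist} it meets $t_{c_3}c_2$ four times.
\end{proof}

The curves above lie in $D$. To obtain pseudo-Anosovs of all of $\Sigma$, we need one more pair.

\begin{lem}\label{far}
For every $l\geq2$ there are $l$-twin curves $(\nu,\nu')$ with $d(\beta_l,\nu)\geq5$ and $d(\beta_l',\nu')\geq5$.
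\end{lem}
\begin{proof}
We first show that both projections of $\mathcal T_l$ to $\Gamma$ contain a pseudo-Anosov. The side of $c_1$ not containing $\gamma_1$ has positive genus or at least three marked points, so it is filled by its curves. By \eqref{twist}, the only curve having finite orbit under all the twists about these curves is $c_1$.

If $X_l$ or $Y_l$ fixed $c_1$, it would commute with $\sigma_1^2$ in $B_4$, and would preserve the fixed subgroup $\bbZ\bar a$ of $\sigma_1^2$ in $\bbZ^2$. This contradicts \eqref{words}. The set of curves with finite orbit under a group is invariant under that group, so for each of the two projections this set is empty. Theorem~\ref{ivanov} applies.

Choose $(f,f')$ and $(g,g')$ in $\mathcal T_l$ with $f$ and $g'$ pseudo-Anosov. If $f'$ is pseudo-Anosov, let $(h_m,h_m')=(f,f')^m$. Failing that, if $g$ is pseudo-Anosov, let $(h_m,h_m')=(g,g')^m$. In the remaining case let $(h_m,h_m')=(f,f')^m(g,g')^m$, and note that
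\[
 d(c_1,f^mg^mc_1)\geq|d(c_1,f^mc_1)-d(c_1,g^mc_1)|,
\]
and likewise for $f'$ and $g'$. In every case both $d(c_1,h_mc_1)$ and $d(c_1,h_m'c_1)$ tend to infinity. Take $(\nu,\nu')=(h_mc_1,h_m'c_1)$ with $m$ large.
\end{proof}

\subsection{Twins with different stretch factors}
\begin{proof}[Proof of part \textup{(2)} of Theorems~\ref{braids} and~\ref{surfaces}]
By Lemma~\ref{growth}, we can fix a multiple $l$ of $6$ such that
\begin{equation}\label{choice}
 I_l'-1>(I_l+1)^{2-\epsilon}.
\end{equation}
We drop the index $l$ from $\alpha,\beta,I$ and their primed versions. Note that $I'>2$.

Take $(\nu,\nu')$ as in Lemma~\ref{far}. Applying a power of $(t_\beta,t_{\beta'})$ to this pair changes neither of the two distances in that lemma, nor the positive number $i(\nu',\beta')$. By \eqref{twist}, we may thus assume that $i(\nu',\alpha')\geq i(\nu',\beta')$.

Let $v=t_\alpha t_\beta^{-1}$ and $v'=t_{\alpha'}t_{\beta'}^{-1}$. For $m\geq1$, put $\mu_m=v^m\alpha$, $\mu_m'=(v')^m\alpha'$, and
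\[
 \phi_m=t_{\mu_m}t_\nu^{-1},\qquad \psi_m=t_{\mu_m'}t_{\nu'}^{-1}.
\]
These are $l$-twins, so Proposition~\ref{twins} applies to them.

Both are pseudo-Anosov for large $m$. Indeed, if $\alpha$ and $\beta$ fill, then $v$ is pseudo-Anosov and $d(\mu_m,\nu)\to\infty$. If they do not, a curve disjoint from both is also disjoint from $\mu_m$, so that $d(\beta,\mu_m)\leq2$ and $d(\mu_m,\nu)\geq3$. In either case $\mu_m$ and $\nu$ fill for large $m$. The same argument applies to $\mu_m'$ and $\nu'$.

For an upper bound on $\lambda(\phi_m)$, let $M(x)=\max\{i(x,\alpha),i(x,\beta)\}$. By \eqref{twist}, applying $t_\alpha^{\pm1}$ or $t_\beta^{\pm1}$ to $x$ multiplies $M(x)$ by at most $I+1$. Hence
\[
 i(\mu_m,\nu)=i(\alpha,v^{-m}\nu)\leq(I+1)^{2m}M(\nu).
\]

For a lower bound on $\lambda(\psi_m)$, suppose that a curve $x$ satisfies $i(x,\alpha')\geq i(x,\beta')$. Let $y=t_{\alpha'}^{-1}x$ and $z=t_{\beta'}y=(v')^{-1}x$. By \eqref{twist},
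\begin{align*}
 i(y,\beta')&\geq(I'-1)\,i(x,\alpha')\geq i(y,\alpha'),\\
 i(z,\alpha')&\geq(I'-1)\,i(y,\beta')\geq i(z,\beta').
\end{align*}
So $z$ satisfies the same hypothesis as $x$, and $i(z,\alpha')\geq(I'-1)^2\,i(x,\alpha')$. Starting from $x=\nu'$, we obtain
\[
 i(\mu_m',\nu')=i(\alpha',(v')^{-m}\nu')\geq(I'-1)^{2m}.
\]

By \eqref{thurston}, as $m\to\infty$,
\[
 \log\lambda(\phi_m)\leq4m\log(I+1)+O(1),\qquad \log\lambda(\psi_m)\geq4m\log(I'-1).
\]
It now follows from \eqref{choice} that $\lambda(\psi_m)>\lambda(\phi_m)^{2-\epsilon}$ for all large $m$.
\end{proof}

\appendix
\section{Examples and observations}\label{app}

\subsection{A numerical instance}
Lemma~\ref{intertwine} holds for every non-zero $u$, and is quickly checked by hand for $l=2$ and $u=2$. In the two-dimensional representation
\[
 \sigma_1=\begin{pmatrix}2&1\\0&1\end{pmatrix},\qquad \sigma_2=\begin{pmatrix}1&0\\-2&2\end{pmatrix},
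\]
one finds
\[
 2X=\begin{pmatrix}3&-2\\-34&28\end{pmatrix},\qquad 2Y=\begin{pmatrix}7&-4\\-38&24\end{pmatrix},\qquad R=\begin{pmatrix}17&-2\\0&19\end{pmatrix},
\]
and $2RX=2YR=\left(\begin{smallmatrix}119&-90\\-646&532\end{smallmatrix}\right)$.

\subsection{The reducible braid}
Since $b=\sigma_2\tau^{-1}$, we have
\[
 \phi_0=\sigma_2^3\,\tau^{-1}\,(a^2\sigma_2a^{-2})^{-2}.
\]
Cutting the five-marked sphere along $ac_2$ leaves a twice-marked disk, which supports $\tau$, and a four-holed sphere. On the latter, $\phi_0$ twists in opposite directions about the curves $c_2$ and $a^2c_2$. These intersect by the proof of Lemma~\ref{growth}, so this piece of $\phi_0$ is pseudo-Anosov.

A multitwist has finite order in every $\rho_{N,k}$. So a pseudo-Anosov with a multitwist as an $l$-twin, $l\not\equiv1\pmod 3$, would disprove the infinite order conjecture of \cite{AMU} for the label $\square$. We do not know whether such a pair exists.

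\end{document}
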